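\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clry}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{Id}

\title[Lam\'e and Stokes systems with critical potentials]{On unique continuation for the Lam\'e and Stokes systems with critical potentials}
\author{Claude}
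\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove unique continuation for the Lam\'e system of isotropic elasticity and for the stationary Stokes system with a potential in $L^{n/2}_{\loc}$, in all dimensions $n\geq 3$. Strong unique continuation holds at this exponent in dimensions three and four, and at every larger exponent in higher dimensions. The shear modulus, or the viscosity, is only assumed to be Lipschitz. The Carleman estimates used for the Laplacian in \cite{JK,KRS} have no uniform counterpart for the Lam\'e operator \cite{KLS}. We split the system into two Laplace equations and estimate each by the parametrix argument of \cite{DKS}. We then compensate for the resulting losses by showing that Wolff's concentration property passes from the potential term to the pressure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

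\section{Introduction}

The purpose of this article is to extend to linear elasticity and to viscous flow the unique continuation theorem proved by Jerison and Kenig \cite{JK} for Schr\"odinger operators with potentials in $L^{n/2}_{\loc}$.

Let $\Omega\subset\R^n$ be open and connected, with $n\geq3$. Let $\mu$ be a positive locally Lipschitz function on $\Omega$. Let $\lambda\in L^\infty_{\loc}(\Omega)$ be real, with $\lambda+2\mu$ locally bounded below by a positive constant. The Lam\'e operator is
$$ \mathcal{L}u=\dv\big(\mu(\nabla u+{}^t\nabla u)\big)+\nabla(\lambda\dv u). $$
Given nonnegative functions $V\in L^{n/2}_{\loc}(\Omega)$ and $W\in L^\infty_{\loc}(\Omega)$, we consider vector fields $u\in H^1_{\loc}(\Omega;\C^n)$ which satisfy either
\begin{align}\label{Lame}
 |\mathcal{L}u|\leq V|u|+W|\nabla u|,
\end{align}
or, for some pressure $\varpi\in L^2_{\loc}(\Omega)$,
\begin{align}\label{Stokes}
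 \big|\dv\big(\mu(\nabla u+{}^t\nabla u)\big)-\nabla\varpi\big|\leq V|u|+W|\nabla u|,\qquad \dv u=0.
\end{align}
The distributions on the left of these inequalities are understood to be locally integrable. In particular, arbitrary complex matrix potentials are allowed.

Unique continuation is well understood for these systems when the lower order coefficients are bounded, or have a power singularity at the point under consideration. For the Lam\'e system we refer to Dehman and Robbiano \cite{DR} and to Alessandrini and Morassi \cite{AM}. Lin, Nakamura, Uhlmann and Wang \cite{LNUW} reached the regularity of $\lambda$ and $\mu$ assumed here. For the Stokes system we refer to Fabre and Lebeau \cite{FL}, Regbaoui \cite{Reg}, and Lin, Uhlmann and Wang \cite{LUW}. For scalar operators, the theory at the scale invariant exponent was developed in \cite{JK,KRS,W2,KT}; see \cite{LBT,Pr} for recent extensions. We know of no earlier theorem for \eqref{Lame} or \eqref{Stokes} which reaches the exponent $n/2$, or all exponents above it.

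The scalar proof does not carry over. It rests on the estimate
$$ \|\e^{k\cdot x}u\|_{L^{\frac{2n}{n-2}}}\leq C\|\e^{k\cdot x}\Delta u\|_{L^{\frac{2n}{n+2}}}, $$
uniform in $k\in\R^n$, or on its analogue for logarithmic weights. Kwon, Lee and Seo \cite{KLS} showed that this estimate becomes false when $\Delta$ is replaced by a constant coefficient Lam\'e operator with $\lambda+\mu\neq0$. The reason is that the inverse of the symbol contains the matrix $\zeta\otimes\zeta/(\zeta\cdot\zeta)^2$, which has a double pole on the complex characteristic set. Their result left undecided whether unique continuation itself survives. We show that it does.

\begin{thm}\label{Weak}
Let $n\geq3$ and $V\in L^{n/2}_{\loc}(\Omega)$. Let $u$ satisfy \eqref{Lame} or \eqref{Stokes}. Suppose that $u$ vanishes on a nonempty open set, or more generally that
$$ \|u\|_{L^2(B(x_0,r))}=\mathcal{O}\big(\exp(-r^{-\beta})\big),\qquad r\to0, $$
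for some $x_0\in\Omega$ and some $\beta>0$. Then $u=0$ in $\Omega$.
\end{thm}

\begin{thm}\label{Strong}
Assume either that $n\in\{3,4\}$ and $V\in L^{n/2}_{\loc}(\Omega)$, or that $n\geq5$ and $V\in L^s_{\loc}(\Omega)$ for some $s>n/2$. Let $u$ satisfy \eqref{Lame} or \eqref{Stokes}. Suppose that for some $x_0\in\Omega$ one has $\|u\|_{L^2(B(x_0,r))}=\mathcal{O}(r^N)$ for every $N$. Then $u=0$ in $\Omega$.
\end{thm}

In the Stokes case it follows that the pressure is constant. We also obtain the usual consequence for embedded eigenvalues.

\begin{clry}\label{Eigen}
Let $\Omega=\R^n$ and let $\lambda,\mu$ be constant outside a compact set. Let $\mathcal{V}\in L^{n/2}(\R^n)$ be a compactly supported matrix potential. If $u\in H^1(\R^n;\C^n)$ solves $-\mathcal{L}u+\mathcal{V}u=Eu$ with $E>0$, then $u=0$.
\end{clry}

Our $L^p$ estimates come from the argument by which Dos Santos Ferreira, Kenig and Salo \cite{DKS} proved resolvent estimates on compact manifolds. A local parametrix carries the $L^p$ bounds. Its remainder is controlled by an $L^2$ inequality, together with a second use of the parametrix on the adjoint side. Here H\"ormander's Carleman estimate takes the place of the $L^2$ resolvent bound. The localization to cubes of side $\tau^{-1/2}$ on which it relies is familiar from \cite{KT}.

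The system is reduced to two Laplace equations as in \cite{LNUW}, and each of them loses a derivative. Wolff \cite{W1,W2} recovered one such loss, for the inequality $|\Delta u|\leq W|\nabla u|$ with $W\in L^n$, by choosing the weight so that the right-hand side concentrates on a small convex set. In our case it is the intermediate unknown, the pressure or the divergence, which has to concentrate, and Wolff's lemma says nothing about it. The new step is to deduce its concentration from that of $V|u|$, by applying the estimates to a whole family of tilted weights.

\begin{rem}
The exponent $n/2$ cannot be lowered in either theorem. For constant $\lambda,\mu$, the field $u=\exp(-|x|^{-\beta})e_1$ satisfies $|\mathcal{L}u|\leq C|x|^{-2-2\beta}|u|$ near the origin. For any given $s<n/2$, this potential is in $L^s_{\loc}$ when $\beta$ is small.

We do not know whether Theorem \ref{Strong} holds with $s=n/2$ when $n\geq5$. Wolff's counterexample for gradient potentials \cite{W3} suggests that it does not.
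\end{rem}

Throughout the paper we set
$$ p=\frac{2n}{n+2},\qquad p'=\frac{2n}{n-2}, $$
and $\|\cdot\|_s$ is the norm of $L^s$. We write $B_r=B(0,r)$ and $\|w\|_{H^s_\tau}=\|(\tau^2-\Delta)^{s/2}w\|_2$. The Sobolev embeddings $H^1_\tau\subset L^{p'}$ and $L^p\subset H^{-1}_\tau$ are uniform in $\tau\geq1$. For a real weight $\psi$ we put $\Delta_\psi=\e^\psi\Delta\e^{-\psi}$ and $\nabla_\psi=\e^\psi\nabla\e^{-\psi}$; these operators commute. The notation $A\lesssim B$ means $A\leq CB$, with $C$ independent of the large parameters $\tau$ and $N$.

Section 2 collects the classical estimates that we use, together with some lemmas on concentration. The parametrix is built in Section 3. In Section 4 we derive Carleman estimates for the system and prove Theorem \ref{Weak}. Section 5 uses spectral cluster estimates on the sphere to reduce Theorem \ref{Strong} to Theorem \ref{Weak}.

\section{Classical estimates and concentration lemmas}

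We begin with the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite[Theorem 2.2]{KRS}.

\begin{thm}\label{KRSthm}
There is a constant $C$, depending only on $n\geq3$, such that
$$ \|w\|_{p'}\leq C\|(\Delta+a\cdot\nabla+c)w\|_p $$
for all $a\in\C^n$, all $c\in\C$ and all Schwartz functions $w$.
\end{thm}

It has the following consequence. If $A\in\R$, $B>0$ and $|m(\xi)|\leq(||\xi|^2-A|+B)^{-1}$, then
\begin{align}\label{TT}
 \|m(D)f\|_2^2\leq B^{-1}\im\big\langle(-\Delta-A-iB)^{-1}f,f\big\rangle\lesssim B^{-1}\|f\|_p^2.
\end{align}

Next we recall H\"ormander's Carleman estimate \cite[Theorem 8.3.1]{Hor}.

\begin{thm}\label{Horm}
Let $\phi$ be real and smooth near a closed ball $\overline{\B}$, with $\nabla\phi\neq0$. Assume that on $\overline{\B}$
\begin{align}\label{pseudo}
 \phi''(\theta,\theta)+\phi''(\theta',\theta')>0\quad\text{when }\theta=\frac{\nabla\phi}{|\nabla\phi|},\ \theta'\perp\theta,\ |\theta'|=1.
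\end{align}
Then there are constants $c_1,\tau_0,C>0$ with the following property. If $\tau\geq\tau_0$, $|\ell|\leq c_1\tau$ and $\psi=\tau\phi+\ell\cdot x+\mathrm{const}$, then
$$ \tau^{\frac12}\|w\|_{H^1_\tau}\leq C\|\Delta_\psi w\|_2 $$
for all $w\in H^2$ with compact support in $\B$.
\end{thm}

The theorem is usually stated with $\ell=0$. Its constants depend only on finitely many derivatives of $\phi$ and on lower bounds for $|\nabla\phi|$ and for the expression in \eqref{pseudo}. They are therefore uniform for the functions $\phi+\tau^{-1}\ell\cdot x$ when $c_1$ is small.

Let $\Pi_k$ be the projector on spherical harmonics of degree $k$ on $\S^{n-1}$. We need Sogge's estimates \cite{Sog}.

\begin{thm}\label{Sogge}
The operators $\Pi_k:L^p(\S^{n-1})\to L^2(\S^{n-1})$ and $\Pi_k:L^2(\S^{n-1})\to L^{p'}(\S^{n-1})$ have norm at most $C(1+k)^{\frac12-\frac1n}$.
\end{thm}

We now turn to concentration. The first result is Wolff's lemma \cite[Lemma 1]{W2}.

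\begin{lemma}\label{Wolff}
Let $m$ be a nonzero positive measure with compact support in $\R^n$, and let $\dd m_k=\e^{k\cdot x}\dd m$. For every ball $B\subset\R^n$ there are points $k_j\in B$ and pairwise disjoint convex bodies $E_j$ such that
$$ m_{k_j}\big(\R^n\setminus(1+T)E_j\big)\leq\tfrac12\e^{-T/C}m_{k_j}(\R^n)\quad(T\geq0),\qquad \sum_j|E_j|^{-1}\geq C^{-1}|B|. $$
Here $C$ depends only on $n$, and $(1+T)E_j$ is the dilate of $E_j$ about its barycentre.
\end{lemma}

For logarithmic weights the parameter has to avoid a discrete set. We shall use the following one dimensional variant, which is in the spirit of \cite{W1}.

\begin{lemma}\label{OneD}
Let $N\geq10$ and $\alpha\in\R$. Let $X$ be a nondecreasing function on $[N,4N]$, and let $\rho$ be a finite positive measure on $\R$. There exist $\tau\in[2N,3N]\cap(\alpha+\Z)$ and an integer $1\leq D\leq N$ such that, with $X_\pm=X(\tau\pm D)$:
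\begin{itemize}
\item[(i)] either $D=1$ or $X_+-X_-\leq1/D$;
\item[(ii)] the interval $J=[X_--2/D,\,X_++2/D]$ satisfies $\rho(J)\leq CDN^{-1}\rho(\R)$, where $C$ is an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
For each $\tau$ in $[2N,3N]\cap(\alpha+\Z)$, let $D(\tau)$ be the largest power of two in $[1,N]$ for which $X(\tau+D)-X(\tau-D)\leq1/D$. Put $D(\tau)=1$ if there is none. Call $J_\tau$ the corresponding interval. If some $D(\tau)$ exceeds $N/2$ we are done. Otherwise, for every $\tau$,
\begin{align}\label{incr}
 X(\tau+2D(\tau))-X(\tau-2D(\tau))>\frac1{2D(\tau)}.
\end{align}

Go through the $\tau$ in order of decreasing $D(\tau)$, and select $\tau$ whenever $J_\tau$ is disjoint from the intervals already selected. Then every $J_{\tau'}$ meets some selected $J_\tau$ with $D(\tau)\geq D(\tau')$.

Fix a selected $\tau$, put $D=D(\tau)$, and fix a power of two $D'\leq D$. Consider those $\tau'\geq\tau+3D$ for which $D(\tau')=D'$ and $J_{\tau'}$ meets $J_\tau$, and let $\tau''$ be the largest of them. Then
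$$ X(\tau''-D')-X(\tau+D)\leq4/D'. $$
If $\tau'\leq\tau''-3D'$, the interval $[\tau'-2D',\tau'+2D']$ is contained in $[\tau+D,\tau''-D']$. By \eqref{incr}, each class modulo $4D'$ contains at most $8$ such $\tau'$. Hence the number of $\tau'$ under consideration is at most $35D'$.

We sum over $D'$, argue in the same way for $\tau'\leq\tau-3D$, and add the values with $|\tau'-\tau|<3D$. This shows that at most $146D$ values $\tau'$ are attached to $\tau$. Thus the sum of $D(\tau)$ over the selected $\tau$ is at least $(N-1)/146$. The sum of the corresponding $\rho(J_\tau)$ is at most $\rho(\R)$, and the lemma follows.
\end{proof}

Finally we record a standard iteration lemma (see \cite{GM}).

\begin{lemma}\label{Iter}
Let $Y\geq0$ be bounded on $[a,b]$, and suppose that $Y(\sigma)\leq A(\sigma'-\sigma)^{-1}+\frac14Y(\sigma')$ whenever $a\leq\sigma<\sigma'\leq b$. Then $Y(a)\leq4A/(b-a)$.
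\end{lemma}

\begin{proof}
Iterate the inequality along the sequence $\sigma_j=b-2^{-j}(b-a)$.
\end{proof}

\section{The parametrix}

Let $e$ be a unit vector, and put
$$ \B_1=B(e,\tfrac12),\qquad \B_2=B(e,\tfrac23),\qquad \B_3=B(e,\tfrac34). $$
In this section $\psi$ is any smooth real function near $\overline{\B}_3$ with $|\nabla\psi|\simeq\tau$ and $|\psi''|\lesssim\tau$, where $\tau$ is large. No convexity is needed. We set $\delta=\tau^{1/2}$.

\subsection{Linear weights}

Let $k\in\R^n$ with $|k|\simeq\tau$. The operator $\Delta_{k\cdot x}$ has symbol
$$ P_k(\xi)=|k|^2-|\xi|^2-2ik\cdot\xi. $$
Choose $\theta\in C_0^\infty((-2,2))$ with $0\leq\theta\leq1$ and $\theta=1$ on $[-1,1]$. Write $\theta_k(\xi)=\theta(k\cdot\xi/|k|\delta)$, and define
$$ m=\frac{1-\theta_k}{P_k}+\frac{\theta_k}{P_k+6i|k|\delta},\qquad m'=P_km-1=-\frac{6i|k|\delta\,\theta_k}{P_k+6i|k|\delta}. $$
On the support of its numerator, each denominator has imaginary part at least $2|k|\delta$ in absolute value. Hence
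\begin{align}\label{mbound}
 |m|+(\tau\delta)^{-1}|m'|\lesssim\big(\big||\xi|^2-|k|^2\big|+\tau\delta\big)^{-1}.
\end{align}
We split $m=m_0+m_1$ with a smooth cutoff in $\xi/|k|$, so that $m_0$ is supported in $|\xi|\leq3|k|$ and $m_1$ in $|\xi|\geq2|k|$.

\begin{lemma}\label{Frozen}
The following estimates hold uniformly in $k$:
\begin{gather*}
 \|m_0(D)f\|_{p'}+\tau^{-1}\|\nabla m_0(D)f\|_{p'}\lesssim\|f\|_p,\\
 \|m_1(D)f\|_{H^1_\tau}\lesssim\|f\|_p,\qquad \|m_1(D)f\|_{H^2_\tau}\lesssim\|f\|_2,\\
 \|m(D)f\|_{H^1_\tau}\lesssim\tau^{\frac14}\|f\|_p,\qquad \|m'(D)f\|_2\lesssim\tau^{\frac34}\|f\|_p.
\end{gather*}
\end{lemma}

\begin{proof}
The operator $\theta_k(D)$ is uniformly bounded on $L^p$. Theorem \ref{KRSthm}, applied to each of the two terms of $m$, shows that $m(D):L^p\to L^{p'}$ is uniformly bounded. The first line then follows from Bernstein's inequality.

The second line follows from $|m_1|\lesssim(\tau^2+|\xi|^2)^{-1}$ and the Sobolev embedding. By \eqref{mbound} and \eqref{TT}, with $B=\tau\delta=\tau^{3/2}$, we have $\|m_0(D)f\|_2\lesssim\tau^{-3/4}\|f\|_p$ and $\|m'(D)f\|_2\lesssim\tau^{3/4}\|f\|_p$. This gives the third line.
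\end{proof}

\subsection{Construction of the parametrix}

Cover $\overline{\B}_2$ by a grid of cubes $Q$ of side $\delta^{-1}$. Let $(\chi_Q)$ be a partition of unity with $\chi_Q$ supported in $2Q$. Let $\tilde\chi_Q$ be supported in $3Q$ and equal to one on $2Q$, with $|\d^\alpha\tilde\chi_Q|\lesssim\delta^{|\alpha|}$. Denote by $m_{0,Q}$ and $m_{1,Q}$ the multipliers associated with the value $k_Q$ of $\nabla\psi$ at the centre of $Q$. We set
$$ T_j=\sum_Q\tilde\chi_Q\,m_{j,Q}(D)\,\chi_Q\quad(j=0,1),\qquad T=T_0+T_1. $$

\begin{prop}\label{Param}
For $f$ supported in $\overline{\B}_2$ we have
$$ \Delta_\psi Tf=f+Sf. $$
The functions $T_0f$, $T_1f$ and $Sf$ are supported within distance $C\tau^{-1/2}$ of the support of $f$, and
\begin{gather}
 \|T_0f\|_{p'}+\tau^{-1}\|\nabla_\psi T_0f\|_{p'}\lesssim\|f\|_p,\label{T0}\\
 \|T_1f\|_{H^1_\tau}\lesssim\|f\|_p,\qquad\|T_1f\|_{H^2_\tau}\lesssim\|f\|_2,\label{T1}\\
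 \|Tf\|_{H^1_\tau}\lesssim\tau^{\frac14}\|f\|_p,\qquad\|Sf\|_2\lesssim\tau^{\frac34}\|f\|_p.\label{TS}
\end{gather}
\end{prop}

\begin{proof}
Put $g_Q=m_Q(D)\chi_Qf$. Then
$$ \Delta_\psi(\tilde\chi_Qg_Q)=\chi_Qf+\tilde\chi_Qm_Q'(D)\chi_Qf+[\Delta_{k_Q\cdot x},\tilde\chi_Q]g_Q+(\Delta_\psi-\Delta_{k_Q\cdot x})(\tilde\chi_Qg_Q). $$
On $3Q$ we have $|\nabla\psi-k_Q|\lesssim\delta$. The last two terms are therefore bounded pointwise by $C\delta(|\nabla g_Q|+\tau|g_Q|)$. By Lemma \ref{Frozen}, the last three terms are $\mathcal{O}(\tau^{3/4}\|\chi_Qf\|_p)$ in $L^2$.

All the estimates now follow from Lemma \ref{Frozen} by summing over $Q$. Indeed the cubes $3Q$ have bounded overlap, and $\ell^p\subset\ell^2\subset\ell^{p'}$.
\end{proof}

\section{Carleman estimates and unique continuation}

This section contains the proof of Theorem \ref{Weak}. We take $x_0=0$.

\subsection{Reduction to a triangular system}

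In the Lam\'e case we follow \cite{LNUW}. Since $\mu$ is Lipschitz,
$$ \mathcal{L}u=\mu\Delta u+\nabla\big((\lambda+\mu)\dv u\big)+\mathcal{O}(|\nabla u|). $$
We divide by $\mu$, and set
$$ v=\frac{\lambda+2\mu}{\mu}\dv u,\qquad b=\frac{\lambda+\mu}{\lambda+2\mu}. $$
In the Stokes case we also divide by $\mu$, and set $v=-\varpi/\mu$ and $b=1$. In both cases $\dv u+bv=v$. Taking the divergence of the resulting equation, we arrive at
\begin{align}\label{System}
 \left\{\begin{aligned}\Delta u+\nabla(bv)&=f\\ \Delta v&=\dv f\end{aligned}\right.
 \qquad |f|\leq V|u|+K(|\nabla u|+|v|),\qquad |b|\leq b_0.
\end{align}
Here $u\in H^1_{\loc}$ and $v\in L^2_{\loc}$, and $V$ has been multiplied by a constant. The constants $K$ and $b_0$ are uniform on compact subsets of $\Omega$. They do not change if a constant is added to $\varpi$. We measure solutions by
$$ U=|x|^{-1}|u|+|\nabla u|+|v|. $$

\begin{lemma}\label{Cacc}
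Suppose that $\|u\|_{L^2(B_r)}=\mathcal{O}(r^N)$ for all $N$. Then, after adding a constant to $\varpi$ in the Stokes case, the same is true of $U$. If $\|u\|_{L^2(B_r)}=\mathcal{O}(\exp(-r^{-\beta}))$, then $\|U\|_{L^2(B_r)}=\mathcal{O}(\exp(-r^{-\beta'}))$ for all $\beta'<\beta$.
\end{lemma}

\begin{proof}
This is Caccioppoli's inequality (compare \cite{GM}). Let $r$ be small and $r\leq s<s'\leq2r$. Choose $\chi\in C_0^\infty(B_{s'})$ equal to one on $B_s$, with $|\nabla\chi|\lesssim(s'-s)^{-1}$. We test the equation against $\chi^2\bar u$. The term $\int V|\chi u|^2$ is bounded by $C\|V\|_{L^{n/2}(B_{2r})}\|\nabla(\chi u)\|_2^2$, and can be absorbed.

In the Lam\'e case we use the first equation of \eqref{System}. The form $\int|\nabla w|^2+\frac{\lambda+\mu}{\mu}|\dv w|^2$ is coercive on $H^1_0$, because $\|\dv w\|_2\leq\|\nabla w\|_2$ and $\lambda+2\mu\geq c>0$.

In the Stokes case we first subtract from $\varpi$ its mean $\varpi_{s'}$ over $B_{s'}$. The pressure term is then at most $C(s'-s)^{-1}\|\varpi-\varpi_{s'}\|_{L^2(B_{s'})}\|u\|_{L^2(B_{s'})}$. Ne\v cas' inequality on balls and \eqref{Stokes} give
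\begin{align}\label{Necas}
 \|\varpi-\varpi_{s'}\|_{L^2(B_{s'})}\lesssim\|\nabla\varpi\|_{H^{-1}(B_{s'})}\lesssim\|\nabla u\|_{L^2(B_{s'})}+r^{-1}\|u\|_{L^2(B_{s'})}.
\end{align}

In both cases we obtain
$$ \|\nabla u\|_{L^2(B_s)}\leq\tfrac14\|\nabla u\|_{L^2(B_{s'})}+C(s'-s)^{-1}\|u\|_{L^2(B_{2r})}. $$
By Lemma \ref{Iter}, $\|\nabla u\|_{L^2(B_r)}\lesssim r^{-1}\|u\|_{L^2(B_{2r})}$. In the Stokes case, \eqref{Necas} then yields $|\varpi_r-\varpi_{r/2}|\lesssim r^{-1-n/2}\|u\|_{L^2(B_{2r})}$. So the means converge as $r\to0$, and we subtract their limit. Summation over dyadic radii completes the proof.
\end{proof}

\subsection{Estimates for the conjugated system}

Fix $\gamma>0$, and put
$$ \phi(x)=|x|^{-\gamma}-\eps|x-e|^2. $$
For $\eps=0$ the expression in \eqref{pseudo} equals $\gamma^2|x|^{-\gamma-2}$. We may therefore fix $\eps=\eps(\gamma)>0$ so that Theorem \ref{Horm} applies on $\B_3$. We take $c_1$ small enough that $|\nabla\psi|\simeq\tau$. In this paragraph $\psi$ is any of the weights in that theorem, and $\tau$ is large.

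\subsubsection{The scalar estimates}

The next lemma is the analogue of \cite[Section 4.4]{DKS}.

\begin{lemma}\label{Scalar}
There is a linear operator $G$ on $H^{-1}(\R^n)$ such that
\begin{align}\label{Gbound}
 \|Gh\|_{H^1_\tau}\lesssim\tau^{\frac12}\|h\|_{H^{-1}_\tau},\qquad\|Gh\|_{p'}\lesssim\tau^{\frac14}\|h\|_{H^{-1}_\tau},
\end{align}
and such that $G\Delta_\psi w=w$ whenever $w\in L^2$ is supported in $\overline{\B}_2$ and $\Delta_\psi w\in H^{-1}$.
\end{lemma}

\begin{proof}
Such a function $w$ belongs to $H^1$ by elliptic regularity. Put $h=\Delta_\psi w$. Let $\chi\in C_0^\infty(\B_3)$ be equal to one near $\overline{\B}_2$, and let $z=\chi(\Delta-\tau^2)^{-1}h$. Then
$$ \|z\|_{H^1_\tau}\lesssim\|h\|_{H^{-1}_\tau},\qquad\|\Delta_\psi z-h\|_2\lesssim\tau\|h\|_{H^{-1}_\tau}. $$
In particular $w-z\in H^2$. Applying Theorem \ref{Horm} to $w-z$ we get
\begin{align}\label{L2}
 \|w\|_{H^1_\tau}\lesssim\tau^{\frac12}\|h\|_{H^{-1}_\tau}.
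\end{align}

Now let $T^-$ and $S^-$ be the operators of Proposition \ref{Param} for the weight $-\psi$. The transpose of $\Delta_\psi$ is $\Delta_{-\psi}$. So for $f\in L^p$ supported in $\overline{\B}_2$, the bounds \eqref{TS} and \eqref{L2} give
\begin{align*}
 \Big|\int wf\Big|=\Big|\langle h,T^-f\rangle-\int w\,S^-f\Big|
 &\lesssim\big(\tau^{\frac14}\|h\|_{H^{-1}_\tau}+\tau^{\frac34}\|w\|_2\big)\|f\|_p\\
 &\lesssim\tau^{\frac14}\|h\|_{H^{-1}_\tau}\|f\|_p.
\end{align*}
Thus $\|w\|_{p'}\lesssim\tau^{1/4}\|h\|_{H^{-1}_\tau}$.

By \eqref{L2}, the functions $h=\Delta_\psi w$ form a closed subspace of $H^{-1}_\tau$. We define $Gh=w$ on this subspace, and $G=0$ on its orthogonal complement.
\end{proof}

\subsubsection{The system}

\begin{prop}\label{SysEst}
Let $w\in H^1$, $q,f_2\in L^2$, $f_1\in L^p$ and $h_1,h_2\in H^{-1}$ be supported in $\overline{\B}_1$. Suppose that $|b|\leq b_0$ and
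$$ \Delta_\psi w+\nabla_\psi(bq)=f_1+f_2+h_1,\qquad\Delta_\psi q=\nabla_\psi\cdot(f_1+f_2)+h_2. $$
Put
$$ A_1=\|f_1\|_p+\tau\|h_1\|_{H^{-1}_\tau}+\tau\|h_2\|_{H^{-1}_\tau},\qquad A_2=\tau^{-\frac12}\|f_2\|_2. $$
Then $q=q_1+q_2$, where
\begin{align}\label{qEst}
 \|q_1\|_{p'}\lesssim\tau A_1,\qquad\|q_2\|_2\lesssim A_1+A_2.
\end{align}
Moreover
\begin{align}
 \tau^{-\frac12}\|w\|_{H^1_\tau}&\lesssim A_1+A_2+\|q\|_2,\label{wH1}\\
 \|w\|_{p'}&\lesssim A_1+A_2+\|q\|_2+\tau\|q\|_p.\label{wLp}
\end{align}
\end{prop}

\begin{proof}
Since $\nabla_\psi$ commutes with $\Delta_\psi$, we have
$$ \Delta_\psi(q-\nabla_\psi\cdot Tf_1)=\nabla_\psi\cdot(f_2-Sf_1)+h_2\in H^{-1}. $$
By Lemma \ref{Scalar}, $q=q_1+q_2$ with
$$ q_1=\nabla_\psi\cdot T_0f_1-G\nabla_\psi\cdot Sf_1,\qquad q_2=\nabla_\psi\cdot T_1f_1+G(\nabla_\psi\cdot f_2+h_2). $$
The operator $\nabla_\psi$ is uniformly bounded from $L^2$ to $H^{-1}_\tau$. So \eqref{qEst} follows from \eqref{T0}--\eqref{TS} and \eqref{Gbound}. Note that the remainder contributes $\tau^{1/4}\cdot\tau^{3/4}\|f_1\|_p$ to $\|q_1\|_{p'}$.

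The bound \eqref{wH1} is \eqref{L2} applied to the first equation. For \eqref{wLp}, the same commutation argument gives
$$ w=Tf_1-\nabla_\psi T(bq)+G\big(f_2+h_1-Sf_1+\nabla_\psi S(bq)\big). $$
By \eqref{T0} and \eqref{T1},
$$ \|Tf_1\|_{p'}\lesssim\|f_1\|_p,\qquad\|\nabla_\psi T_0(bq)\|_{p'}\lesssim\tau\|q\|_p,\qquad\|\nabla_\psi T_1(bq)\|_{p'}\lesssim\|q\|_2. $$
By \eqref{TS} and \eqref{Gbound}, the $L^{p'}$ norm of the last term is at most a constant times
$$ \tau^{\frac14}\big(\tau^{-1}\|f_2\|_2+\|h_1\|_{H^{-1}_\tau}+\tau^{-\frac14}\|f_1\|_p+\tau^{\frac34}\|q\|_p\big). $$
This proves \eqref{wLp}.
\end{proof}

Each of \eqref{qEst} and \eqref{wLp} loses a factor $\tau$. If $q$ lives on a set $E$, then H\"older's inequality turns the total loss into $\tau^2|E|^{2/n}$. Lemma \ref{Wolff} can absorb exactly this amount.

\subsection{An inequality for solutions}

\begin{prop}\label{Local}
Given $\gamma>0$ and $b_0$, there are $\eps,\eta,\tau_0>0$ with the following property. Let $(u,v)\in H^1(\B_1)\times L^2(\B_1)$ solve \eqref{System} in $\B_1$, with $\|V\|_{L^{n/2}(\B_1)}\leq\eta$ and $K\leq\eta$. Then for all $\tau\geq\tau_0$
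$$ \big\|\e^{\tau|x|^{-\gamma}}U\big\|_{L^2(B(e,\frac18))}\leq\e^{-\eps\tau/32}\,\big\|\e^{\tau|x|^{-\gamma}}U\big\|_{L^2(\B_1)}. $$
\end{prop}

\begin{proof}
Let $\eps$ and $\phi$ be as in the previous paragraph, and let $c_0=\min(c_1,\eps/128,1)$. For $|\ell|\leq c_0\tau$ put $\psi_\ell=\tau\phi+\ell\cdot(x-e)$. The implicit constants below do not depend on $\eta\leq1$, which is chosen last. We extend $V$ by zero outside $\B_1$.

\smallskip
\emph{Step 1: localization.}
Let $\chi\in C_0^\infty(\B_1)$ satisfy $0\leq\chi\leq1$, and be equal to one near $\overline{B}(e,\frac14)$. Put $\Gamma=\B_1\setminus B(e,\frac14)$. Split $f=f'+f''$ with $|f'|\leq V|u|$ and $|f''|\leq K(|\nabla u|+|v|)$. We apply Proposition \ref{SysEst} with $\psi=\psi_\ell$ and
\begin{gather*}
 w=\e^\psi\chi u,\qquad q=\e^\psi\chi v,\qquad f_1=\e^\psi\chi f',\qquad f_2=\e^\psi\chi f'',\\
 h_1=\e^\psi\big(2\nabla\chi\cdot\nabla u+u\Delta\chi+bv\nabla\chi\big),\quad h_2=\e^\psi\big(2\dv(v\nabla\chi)-v\Delta\chi-\nabla\chi\cdot f\big).
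\end{gather*}
Define
$$ a(\ell)=\|\e^{\psi_\ell}V\chi u\|_p,\qquad\E(\ell)=\tau^2\|\e^{\psi_\ell}U\|_{L^2(\Gamma)}. $$
The H\"older and Sobolev inequalities give $\|\e^\psi\nabla\chi\cdot f'\|_p\lesssim\tau\|\e^\psi U\|_{L^2(\Gamma)}$, and the other terms of $h_1$ and $h_2$ are smaller. Hence $A_1\lesssim a(\ell)+\E(\ell)$.

Next,
$$ A_2\lesssim\eta\tau^{-\frac12}\big(\|w\|_{H^1_\tau}+\|q\|_2+\E(\ell)\big). $$
For small $\eta$, the estimate \eqref{wH1} therefore implies
\begin{align}\label{A2}
 A_2\lesssim\eta\big(\|q\|_2+a(\ell)+\E(\ell)\big).
\end{align}
Since $q$ is supported in $\B_1$, it follows from \eqref{qEst} and \eqref{A2} that $\|q\|_2\lesssim\tau(a(\ell)+\E(\ell))$. Using \eqref{wH1} once more, we get
\begin{align}\label{crude}
 \|\e^{\psi_\ell}U\|_{L^2(B(e,\frac14))}\lesssim\tau^2\big(a(\ell)+\E(\ell)\big).
\end{align}

We claim that $a(\ell)\leq\E(\ell)$ for some $|\ell|\leq c_0\tau$. If so, \eqref{crude} gives
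$$ \|\e^{\tau\phi}U\|_{L^2(B(e,\frac18))}\lesssim\tau^4\e^{c_0\tau}\|\e^{\tau\phi}U\|_{L^2(\Gamma)}. $$
Now $|x|^{-\gamma}\leq\phi+\eps/64$ on $B(e,\frac18)$, and $\phi\leq|x|^{-\gamma}-\eps/16$ on $\Gamma$. The proposition then follows for large $\tau$. So from now on we suppose that
\begin{align}\label{contra}
 a(\ell)>\E(\ell)\quad\text{for all }|\ell|\leq c_0\tau,
\end{align}
and we look for a contradiction.

\smallskip
\emph{Step 2: concentration of the potential term.}
Let $\vartheta$ be the uniform probability density on $B_{1/\tau}$. We apply Lemma \ref{Wolff} to the measure $(|\e^{\tau\phi}V\chi u|^p*\vartheta)\,\dd x$ and to the ball $B=B_{pc_0\tau/2}$. This gives points $k_j=p\ell_j$ with $|\ell_j|\leq c_0\tau/2$, and disjoint convex bodies $E_j$ with
\begin{align}\label{count}
 \sum_j|E_j|^{-1}\gtrsim\tau^n.
\end{align}

Fix $j$, and write $E=E_j$, $\psi=\psi_{\ell_j}$, $a=a(\ell_j)$ and $g=|\e^\psi V\chi u|^p$. The function $\e^{p\ell_j\cdot x}$ varies by a bounded factor on balls of radius $1/\tau$. Hence
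\begin{align}\label{conc}
 \int_Eg*\vartheta\gtrsim a^p,\qquad\int_{\R^n\setminus(1+T)E}g*\vartheta\lesssim\e^{-T/C}a^p.
\end{align}
The integral of $g*\vartheta$ over a slab of width $t$ is $\mathcal{O}(\tau ta^p)$. So $E$ has width $\gtrsim1/\tau$ in every direction.

By John's theorem there are a point $x_E$ and vectors $\ell^1,\dots,\ell^{2n}$, forming $n$ opposite pairs, such that the function
$$ d(x)=\max_i\ \ell^i\cdot(x-x_E) $$
satisfies $\{d\leq1\}\subset E\subset\{d\leq C\}$. The bound on the width shows that $|\ell^i|\lesssim\tau$ and $|E|\gtrsim\tau^{-n}$. In particular $d$ varies by $\mathcal{O}(1)$ on balls of radius $1/\tau$. By \eqref{conc}, we can therefore choose $\sigma_0\in(0,1)$, independent of $\tau$ and $j$, such that
\begin{align}\label{moment}
 \sigma_0|\ell^i|\leq c_0\tau/2,\qquad\|\e^{\sigma_0d}\e^\psi V\chi u\|_p\lesssim a.
\end{align}
We shall also use that $\|\e^{-\sigma d}\|_n\lesssim\sigma^{-1}|E|^{1/n}$ for $\sigma>0$.

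\smallskip
\emph{Step 3: concentration of $v$.}
For $0\leq\sigma\leq\sigma_0$ put $Y(\sigma)=\|\e^{\sigma d}\e^\psi\chi v\|_2$. Let $\sigma<\sigma'\leq\sigma_0$. The weight
$$ \psi^i=\psi+\sigma'\ell^i\cdot(x-x_E) $$
differs from $\psi_{\ell_j+\sigma'\ell^i}$ by a constant. So the estimates of Step 1, and also \eqref{contra}, hold for it. Moreover $\psi^i\leq\psi+\sigma'd$. By \eqref{qEst}, \eqref{A2}, \eqref{contra} and \eqref{moment}, we can write $\e^{\psi^i}\chi v=q_1^i+q_2^i$ with
$$ \|q_1^i\|_{p'}\lesssim\tau a,\qquad\|q_2^i\|_2\lesssim a+\eta Y(\sigma'). $$
On the set where $d(x)=\ell^i\cdot(x-x_E)$ we have
$$ \e^{\sigma d}\e^\psi\chi v=\e^{-(\sigma'-\sigma)d}\,(q_1^i+q_2^i). $$
These $2n$ sets cover $\R^n$. Since $\frac12=\frac1n+\frac1{p'}$ and $\tau|E|^{1/n}\gtrsim1$, H\"older's inequality gives
$$ Y(\sigma)\leq\frac{C\tau|E|^{1/n}a}{\sigma'-\sigma}+C\eta\,Y(\sigma'). $$
If $C\eta\leq\frac14$, then Lemma \ref{Iter} on $[\sigma_0/2,\sigma_0]$ yields $Y(\sigma_0/2)\lesssim\tau|E|^{1/n}a$. Using $\frac1p=\frac1n+\frac12$, we conclude that
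$$ \|\e^\psi\chi v\|_2\lesssim\tau|E|^{\frac1n}a,\qquad\|\e^\psi\chi v\|_p\lesssim\tau|E|^{\frac2n}a. $$

\smallskip
\emph{Step 4: summation.}
We insert these bounds in \eqref{wLp} and \eqref{A2}, and obtain
$$ \|\e^\psi\chi u\|_{p'}\lesssim\tau^2|E|^{\frac2n}a. $$
Put $\rho_j=\int(1_{E_j}*\vartheta)V^{n/2}$. By \eqref{conc}, H\"older's inequality and the bound $1_E*\vartheta\leq1$,
$$ a\lesssim\Big(\int(1_E*\vartheta)\,g\Big)^{\frac1p}\leq\rho_j^{2/n}\|\e^\psi\chi u\|_{p'}\lesssim\big(\rho_j\tau^n|E_j|\big)^{\frac2n}a. $$
Since $a>0$, this means that $\rho_j\gtrsim\tau^{-n}|E_j|^{-1}$. The sets $E_j$ are disjoint, so \eqref{count} gives
$$ \eta^{n/2}\geq\sum_j\rho_j\gtrsim1. $$
This is a contradiction when $\eta$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{Weak}}

By Lemma \ref{Cacc} we may assume, after decreasing $\beta$, that $\|U\|_{L^2(B_r)}=\mathcal{O}(\exp(-r^{-\beta}))$. Fix $\gamma\in(0,\beta)$, and let $\eta$ be given by Proposition \ref{Local}. It does not depend on $e$, by rotation invariance. Choose $r_0$ such that
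\begin{align}\label{r0}
 \overline{B}_{2r_0}\subset\Omega,\qquad\|V\|_{L^{n/2}(B_{2r_0})}\leq\eta,\qquad Kr_0\leq\eta.
\end{align}

Let $0<|y|\leq r_0$. The functions $|y|^{-1}u(|y|x)$ and $v(|y|x)$ solve \eqref{System}, with $V$ replaced by $|y|^2V(|y|x)$ and $K$ by $|y|K$. We apply Proposition \ref{Local} to them, with $e=y/|y|$ and $\tau=s|y|^{-\gamma}$. For large $s$ this gives
$$ \big\|\e^{s|x|^{-\gamma}}U\big\|_{L^2(B(y,|y|/8))}\leq\e^{-cs}\,\big\|\e^{s|x|^{-\gamma}}U\big\|_{L^2(B(y,|y|/2))}, $$
where $c=\eps r_0^{-\gamma}/32$.

Let $M(s)$ be the supremum of the left-hand side over $0<|y|\leq r_0$. It is finite because $\gamma<\beta$. The set $B(y,|y|/2)\cap B_{r_0}$ is covered by a bounded number of balls $B(y',|y'|/8)$ with $0<|y'|\leq r_0$. Therefore
$$ M(s)\leq C\e^{-cs}M(s)+\e^{sr_0^{-\gamma}}\|U\|_{L^2(B_{2r_0})}. $$
For large $s$ we get $M(s)\lesssim\exp(sr_0^{-\gamma})$. Letting $s\to\infty$, we conclude that $U=0$ in $B_{r_0}$.

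The interior $\Omega_0$ of the set $\{u=0\}$ is thus nonempty. At any point of $\Omega_0$ we may repeat the argument with $\gamma=1$. The radius $r_0$ in \eqref{r0} can then be chosen uniformly on compact subsets of $\Omega$. So $\Omega_0$ is closed in $\Omega$, and $\Omega_0=\Omega$. \qed

\begin{proof}[Proof of Corollary \ref{Eigen}]
Outside a large ball, $\dv u$ and the functions $\d_ju_k-\d_ku_j$ are square integrable solutions of Helmholtz equations with positive energies. They vanish there by Rellich's lemma. Hence $Eu=-\mathcal{L}u=0$ outside the ball. Theorem \ref{Weak} now applies, with $V=|\mathcal{V}|+E$.
\end{proof}

\section{Spectral clusters and strong unique continuation}

In this section we show that, under the hypotheses of Theorem \ref{Strong}, a zero of infinite order is a zero of exponential order. Proving strong unique continuation in these two stages is a known device; see for instance \cite{Reg}. The use of spectral projectors on the cross-section of a cylinder goes back to Jerison \cite{Jer}; see also \cite[Section 5]{DKS}.

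\begin{prop}\label{Exp}
Let $(u,v)$ solve \eqref{System} near the origin, with $\|U\|_{L^2(B_r)}=\mathcal{O}(r^N)$ for all $N$. Assume either that $n\leq4$ and $V\in L^{n/2}$, or that $V\in L^s$ for some $s>n/2$. Then $\|U\|_{L^2(B_r)}=\mathcal{O}(\exp(-r^{-\beta}))$ for some $\beta>0$.
\end{prop}

Together with Lemma \ref{Cacc} and Theorem \ref{Weak}, this proves Theorem \ref{Strong}.

\subsection{The inverse on the cylinder}

Write $x=\e^{-t}\omega$ with $(t,\omega)\in\R\times\S^{n-1}$, and set $\nu=(n-2)/2$ and $\nu_k=k+\nu$. From now on, norms without a specified domain refer to the cylinder with the measure $\dd t\,\dd\omega$. We have
$$ \Delta(|x|^{\tau-\nu}h)=|x|^{\tau-\nu-2}L_\tau h,\qquad L_\tau=(\d_t-\tau)^2-\sum_k\nu_k^2\Pi_k, $$
and
$$ \nabla(|x|^{\tau-\nu}h)=|x|^{\tau-\nu-1}Z^\tau h. $$
The components of $Z^\tau$ are combinations, with smooth bounded coefficients, of the operators $\tau$, $\d_t$ and $\omega_i\d_j-\omega_j\d_i$. These operators commute with $L_\tau$ and with the $\Pi_k$.

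We call a large number $\tau$ admissible if $\tau\in\nu+\frac12+\Z$. For such $\tau$, the symbol of $L_\tau$ satisfies
$$ |(i\zeta-\tau)^2-\nu_k^2|\gtrsim(\tau+\nu_k+|\zeta|)\,(1+|\zeta|+|\tau-\nu_k|). $$
Thus $L_\tau$ has an inverse $G_\tau$, and
\begin{align}\label{Gcrude}
 \|G_\tau h\|_{H^{\sigma+2}_\tau}\lesssim\tau\|h\|_{H^\sigma_\tau}.
\end{align}
Write $G_\tau=G^0_\tau+G^1_\tau$, according as $\nu_k\leq2\tau$ or $\nu_k>2\tau$. The operator $G^1_\tau$ satisfies \eqref{Gcrude} without the factor $\tau$.

\begin{lemma}\label{Cluster}
Let $n\in\{3,4\}$, and let $\tau$ be admissible. Then $\|G^0_\tau h\|_{p'}\lesssim\|h\|_p$, and
\begin{align*}
 \|Z^\tau G^0_\tau h\|_2+\|Z^\tau G^0_\tau h\|_{L^{p'}_tL^2_\omega}&\lesssim\tau^{\frac1n}\|h\|_p,\\
 \|Z^\tau G^0_\tau h\|_{p'}&\lesssim\tau^{\frac1n}\min\big(\|h\|_2,\|h\|_{L^p_tL^2_\omega}\big).
\end{align*}
\end{lemma}

\begin{proof}
The operator $G^0_\tau$ is the convolution in $t$ with $\mathcal{G}(t)=\sum_{\nu_k\leq2\tau}g_k(t)\Pi_k$, where
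$$ g_k(t)=\begin{cases}-\dfrac{\e^{\tau t-\nu_k|t|}}{2\nu_k}&\text{if }\nu_k>\tau,\\[2mm] 1_{t<0}\,\e^{\tau t}\,\dfrac{\sinh(\nu_k|t|)}{\nu_k}&\text{if }\nu_k<\tau.\end{cases} $$
In both cases $\tau|g_k(t)|+|g_k'(t)|\lesssim\e^{-|\tau-\nu_k||t|/2}$. Since $|\tau-\nu_k|\geq\frac12$, we also have
$$ \sum_{\nu_k\leq2\tau}\e^{-|\tau-\nu_k||t|/2}\lesssim\min(\tau,|t|^{-1})\,\e^{-|t|/8}. $$

By Theorem \ref{Sogge}, the norm of $\mathcal{G}(t):L^p_\omega\to L^{p'}_\omega$ is at most a constant times
$$ \tau^{-\frac2n}\min(\tau,|t|^{-1})\leq|t|^{-1+\frac2n}. $$
The Hardy--Littlewood--Sobolev inequality gives the first estimate.

The rotation fields have norm at most $k$ on the range of $\Pi_k$. Theorem \ref{Sogge}, with orthogonality or the Cauchy--Schwarz inequality, therefore bounds the norms of $Z^\tau\mathcal{G}(t)$ from $L^p_\omega$ to $L^2_\omega$ and from $L^2_\omega$ to $L^{p'}_\omega$ by a constant times
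$$ \tau^{\frac12-\frac1n}\min(\tau,|t|^{-1})^{\frac12}\e^{-|t|/16}\leq\tau^{\frac1n}|t|^{-1+\frac2n}\e^{-|t|/16}. $$
This last inequality is the only place where we use $n\leq4$. Convolution with $|t|^{-1+2/n}\e^{-|t|/16}$ maps $L^p(\R)$ to $L^{p'}(\R)$, by the Hardy--Littlewood--Sobolev inequality. The kernel also belongs to $L^{n/(n-1)}(\R)$. So by Young's inequality, the convolution maps $L^p$ to $L^2$ and $L^2$ to $L^{p'}$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{Exp}}

Let $m\geq3$ be a fixed number; if $V\in L^s$, we require in addition that $m(2-n/s)>2$. Let $N$ be large, and put $r=N^{-m}$. Let $\chi\in C_0^\infty(B_r)$ be a rescaled cutoff with $0\leq\chi\leq1$, equal to one near $\overline{B}_{r/2}$. Put $\Gamma=B_r\setminus B_{r/2}$.

For admissible $\tau\in[N,4N]$, consider the following functions on the cylinder:
$$ w=|x|^{\nu-\tau}\chi u,\qquad q^{(\tau)}=q=|x|^{\nu+1-\tau}\chi v,\qquad F=|x|^{\nu+2-\tau}\chi f. $$
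Split $F=F_1+F_2$ according to the decomposition $f=f'+f''$ used earlier. Define
$$ a(\tau)=\big\||x|^{-\tau}V\chi u\big\|_{L^p(\R^n)},\qquad\E(\tau)=N^3\big\||x|^{-\tau}U\big\|_{L^2(\Gamma)}. $$
Since $U$ vanishes to infinite order, $w\in H^1$, $q\in L^2$ and $\|F_1\|_p\leq a(\tau)<\infty$. Moreover
\begin{align}\label{F2}
 \|F_2\|_2\lesssim r\big(\|w\|_{H^1_\tau}+\|q\|_2+\E(\tau)\big).
\end{align}

The terms in which a derivative falls on $\chi$ are the same as in Step 1 of the proof of Proposition \ref{Local}. After multiplication by $|x|^{\nu+2-\tau}$ and $|x|^{\nu+3-\tau}$ respectively, they give sources $h_1$ and $h_2$ whose $H^{-1}_\tau$ norms are $\mathcal{O}(N^{-2}\E(\tau))$. We claim that
\begin{align}\label{repr}
 \begin{split}
 q&=Z^\tau\cdot G_\tau F+G_{\tau-1}h_2,\\
 w&=G_\tau F-Z^{\tau+1}G_{\tau+1}(bq)+G_\tau h_1.
 \end{split}
\end{align}
Indeed, $\Delta$ commutes with $\nabla$. So in each line the difference of the two sides is an $L^2$ function, which is annihilated by $L_{\tau-1}$ in the first line and by $L_\tau$ in the second. It therefore vanishes.

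From \eqref{Gcrude} and \eqref{repr} we get $\|w\|_{H^1_\tau}+\|q\|_2\lesssim N^2(a(\tau)+\|F_2\|_2)+\E(\tau)$. Since $r\leq N^{-3}$, the bound \eqref{F2} then gives
\begin{align}\label{crude2}
 \|w\|_{H^1_\tau}+\|q\|_2\lesssim N^2a(\tau)+\E(\tau),\qquad N\|F_2\|_2\lesssim a(\tau)+\E(\tau).
\end{align}

It suffices to show that, for every large $N$,
\begin{align}\label{goal}
 a(\tau)\leq\E(\tau)\quad\text{for some admissible }\tau\in[N,4N].
\end{align}
Indeed, \eqref{crude2} then gives $\||x|^{-\tau}U\|_{L^2(B_{r/2})}\lesssim N^5\||x|^{-\tau}U\|_{L^2(\Gamma)}$. Hence
$$ \|U\|_{L^2(B_{r/4})}\lesssim N^52^{-N},\qquad N=r^{-1/m}, $$
which proves the proposition with any $\beta<1/m$.

\subsubsection*{The case $V\in L^s$ with $s>n/2$}

By H\"older's inequality and \eqref{crude2},
$$ a(\tau)\leq\|V\|_{L^{n/2}(B_r)}\|w\|_{p'}\lesssim r^{2-\frac ns}\big(N^2a(\tau)+\E(\tau)\big). $$
Our choice of $m$ gives \eqref{goal} when $N$ is large.

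\subsubsection*{The case $n\leq4$}

Suppose that $a(\tau)>\E(\tau)$ for all admissible $\tau\in[N,4N]$. We combine \eqref{repr}, \eqref{Gcrude}, \eqref{crude2}, the elliptic bound for $G^1_\tau$ and Lemma \ref{Cluster}. For all these $\tau$ we can then write $q=q_1+q_2$, with $q_1=Z^\tau\cdot G^0_\tau F_1$ and
\begin{align}\label{qcyl}
 \|q_1\|_2+\|q_1\|_{L^{p'}_tL^2_\omega}\lesssim N^{\frac1n}a(\tau),\qquad\|q_2\|_2\lesssim a(\tau).
\end{align}
In the same way,
\begin{align}\label{wcyl}
 \|w\|_{p'}\lesssim a(\tau)+\|q\|_2+N^{\frac1n}\min\big(\|q\|_2,\|q\|_{L^p_tL^2_\omega}\big).
\end{align}

We have $a(\tau)=\|\e^{\tau t}F_0\|_p$, where $F_0=|x|^{\nu+2}V|\chi u|$. So $\log a$ is a smooth convex function of the real variable $\tau$. Let $X=(\log a)'$, and let $\rho$ be the image of the measure $1_{B_r}V^{n/2}\dd x$ under the map $x\mapsto-\log|x|$. Lemma \ref{OneD} provides an admissible $\tau\in[2N,3N]$, an integer $D$, numbers $X_\pm$ and an interval $J$. By convexity,
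\begin{align}\label{chernoff}
 \e^{-DX_+}a(\tau+D)\leq a(\tau),\qquad\e^{DX_-}a(\tau-D)\leq a(\tau).
\end{align}
Hence the $L^p$ norm of $\e^{\tau t}F_0$ on the set $\{t\notin J\}$ is at most $2\e^{-2}a(\tau)$. H\"older's inequality on $\{t\in J\}$ then gives
\begin{align}\label{holder}
 a(\tau)\leq2\rho(J)^{\frac2n}\|w\|_{p'}.
\end{align}

Next we show that
\begin{align}\label{wfinal}
 \|w\|_{p'}\lesssim(N/D)^{\frac2n}a(\tau).
\end{align}
If $D=1$, this follows at once from \eqref{qcyl} and \eqref{wcyl}. Otherwise $X_+-X_-\leq1/D$, and we write
$$ q^{(\tau)}=\begin{cases}\e^{-D(t-X_+)}\,\e^{-DX_+}q^{(\tau+D)}&\text{if }t\geq X_-,\\ \e^{-D(X_--t)}\,\e^{DX_-}q^{(\tau-D)}&\text{if }t\leq X_-.\end{cases} $$
The numbers $\tau\pm D$ are admissible and belong to $[N,4N]$, so \eqref{qcyl} applies to them. On the relevant half line, the first factor has $L^\sigma_t$ norm $\mathcal{O}(D^{-1/\sigma})$ for $1\leq\sigma\leq\infty$. By \eqref{chernoff} and H\"older's inequality in $t$,
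\begin{align*}
 \|q\|_2&\lesssim\big(D^{-\frac1n}N^{\frac1n}+1\big)a(\tau),\\
 \|q\|_{L^p_tL^2_\omega}&\lesssim\big(D^{-\frac2n}N^{\frac1n}+D^{-\frac1n}\big)a(\tau).
\end{align*}
Since $D\leq N$, inserting these bounds in \eqref{wcyl} gives \eqref{wfinal}.

Finally, \eqref{holder}, \eqref{wfinal} and Lemma \ref{OneD}(ii) imply that
$$ 1\lesssim\frac ND\,\rho(J)\lesssim\int_{B_r}V^{n/2}\,\dd x. $$
The right-hand side tends to zero as $N\to\infty$. This contradiction proves \eqref{goal}, and with it Proposition \ref{Exp} and Theorem \ref{Strong}. \qed

\end{document}
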